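# On the tails of fractional derivatives of random multiplicative processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frisch and Matsumoto predicted that the fractional derivative $D^\alpha u$ of a multifractal function has a tail $\propto\xi^{-p_\star}$, where $\zeta_{p_\star}=\alpha p_\star$. We prove this for random multiplicative processes, in any dimension $d$ and for any $p_\star>0$. For all but countably many $\alpha$ we obtain exact asymptotics with a positive prefactor. With only $n$ octaves, the power law is cut off by an error function centered at $\log_2\xi=nC(\alpha)$, where $C(\alpha)$ is the multifractality parameter. For a single realization there is a transition at $p_\star C(\alpha)=d$. Below it, the large values follow the predicted law almost surely and are distributed in space according to a Mandelbrot measure. At the transition a factor $(\ln\xi)^{-1/2}$ appears. Above it, the tail is steeper than the ensemble tail or disappears.

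## 1. Introduction

Multifractal functions were introduced by Parisi and Frisch [1] to describe anomalous scaling in turbulence. Frisch and Matsumoto [2] argued phenomenologically that their fractional derivatives have power-law tails, and examined the random multiplicative processes (rmp's) of Benzi *et al.* [3] in detail. For these they derived the exponent under two assumptions: that a power-law tail exists, and that its exponent is less than one. They gave an empirical criterion for observing the tail and left a rigorous treatment open. Numerical evidence for the Feigenbaum attractor followed [4]. To our knowledge, the prediction for rmp's has remained unproved.

Rigorous tail asymptotics are known for scalar recursions: Kesten maps [5,6], their analogues on trees [7], and total masses of cascades (see [8] and references therein). For Kesten maps a Gaussian finite-time correction is also known [9]. These results do not directly cover $D^\alpha u$, which obeys a functional recursion in which every cell acts on every point. We use Goldie's renewal method [6], the analytic continuation approach to positivity found in [10], and a decomposition along the tree in the manner of Nerman [11]. That one sample of a cascade can have exponents different from the ensemble ones is known for moments [12] and was discussed for tails in [13].

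Section 2 recalls the phenomenology and states the results. Section 3 treats ensemble averages, Section 4 treats a single realization, and Section 5 gives the conclusions.

## 2. Phenomenology and exact results

### 2.1. The random multiplicative process

Let $Q=[0,1)^d$. Finite words $v$ over the alphabet $\{0,1\}^d$ label the dyadic cubes $Q_v=x_v+2^{-|v|}Q$. Put $T_vx=2^{|v|}(x-x_v)$. Each nonempty word carries an independent copy $m_v$ of a real multiplier $m$. We assume that $|m|$ is not constant and that

$$E|m|^r<\infty\quad(r>0),\qquad E\big|\ln|m|\big|<\infty,\qquad E|m|<1 .$$

No symmetry is required. Let $M_v$ be the product of the multipliers on the path to $v$, with $M_\emptyset=1$, and let $\phi\not\equiv0$ be a real Schwartz function. The local and global rmp's with $n$ octaves are

$$w_n(x)=\sum_{|v|\le n}M_v\,\phi(T_vx),\qquad u_n(x)=\sum_j w_n^{(j)}(x+x_j).$$

Here the $x_j$ are Poisson points of density $c$ and the $w^{(j)}_n$ are independent copies. The index $n$ is dropped when it is infinite. For $d=1$ this is the construction of [2].

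Put $\zeta_r=-\log_2E|m|^r$, $h_{\min}=-\log_2\operatorname{ess\,sup}|m|$ and $h_{\max}=-E\log_2|m|$. Fix any $\alpha>0$ with $h_{\min}<\alpha<h_{\max}$. By strict concavity there is a unique $p=p_\star>0$ with $\zeta_p=\alpha p$. Set

$$C=C(\alpha)=\alpha-\zeta'_p>0,\qquad \sigma^2=-\zeta''_p/\ln2>0 .$$

The operator $D^\alpha$ multiplies the Fourier transform by $|k|^\alpha$. The function $\psi=D^\alpha\phi$ is continuous, is not identically zero, and satisfies $|\psi(x)|\lesssim(1+|x|)^{-s}$ with $s=d+\alpha$. With $a=2^\alpha m$, $a_v=2^\alpha m_v$ and $A_v=2^{\alpha|v|}M_v$,

$$W_n(x):=D^\alpha w_n(x)=\sum_{|v|\le n}A_v\,\psi(T_vx).$$

We define $W=D^\alpha w$ and $D^\alpha u$ term by term. The series will be shown to converge absolutely almost surely (a.s.) at each point. For $\alpha<1$, Fubini's theorem then shows that this agrees with the singular-integral definition.

A superscript $v$ denotes a quantity built from the subtree of $v$. Put

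$$U_n(x)=a_iW^i_{n-1}(T_ix)\quad(x\in Q_i,\ |i|=1),\qquad \Lambda(\xi)=\big|\{x\in Q:|W(x)|>\xi\}\big|,$$

with $W_{-1}=0$. Call $\alpha$ *nonarithmetic* if $\ln|a|$ is not supported on a group $\ell\mathbb Z$. This excludes at most countably many $\alpha$.

### 2.2. Results

The argument of [2] attributes the tail to singularities of Hölder exponent $\alpha-C$, which have codimension $pC$. It suggests a tail $\xi^{-p}$, visible when $nC$ is large; empirically, $nC\ge10$.

**Theorem 1 (ensemble tail).** *The constant*

$$K=\frac1{pC\ln2}\;E\int_Q\big(|W|^p-|U|^p\big)\,dx$$

*is finite and strictly positive, and $P(|D^\alpha u(x)|>\xi)\asymp\xi^{-p}$ as $\xi\to\infty$. If $\alpha$ is nonarithmetic, then*

$$E\Lambda(\xi)\sim K\xi^{-p},\qquad P(|D^\alpha u(x)|>\xi)\sim cK\xi^{-p}.$$

**Theorem 2 (finite number of octaves).** *Let $\alpha$ be nonarithmetic and let $\Phi$ be the standard normal distribution function. As $\xi\to\infty$, uniformly in $n\ge1$,*

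$$\xi^p\,P(|D^\alpha u_n(x)|>\xi)=cK\,\Phi\!\left(\frac{nC-\log_2\xi}{\sigma\sqrt n}\right)+o(1).$$

For a single realization, the codimension $pC$ must be compared with $d$. Put $L_v=2^{-d|v|}|A_v|^p$. The function $\zeta_r-r\zeta_r'$ increases from $0$ and equals $pC$ at $r=p$. So if $pC\ge d$, there is a unique $p_c\in(0,p]$ at which it equals $d$. We then put $h_c=\zeta'_{p_c}$.

**Theorem 3 (single realization).** *In (i) and (ii), let $\alpha$ be nonarithmetic. All limits are as $\xi\to\infty$.*

*(i) Let $pC<d$, and let $\mu$ be the Mandelbrot measure with weights $|a_v|^p$. Almost surely,*

$$\xi^p\,\mathbf 1_{\{x\in Q:\,|W(x)|>\xi\}}\,dx\longrightarrow K\mu\quad\text{weakly}.$$

*In particular $\xi^p\Lambda(\xi)\to KZ$, where $Z=\lim_n\sum_{|v|=n}L_v>0$.*

*(ii) Let $pC=d$ and $Z'=\lim_n\sum_{|v|=n}L_v\ln(1/L_v)>0$. In probability,*

$$\xi^p\sqrt{\log_2\xi}\;\Lambda(\xi)\longrightarrow\frac{K\sqrt{2C/\pi}}{p\,\sigma\ln2}\,Z' .$$

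*(iii) Let $pC>d$. If $\alpha<h_c$, then $W$ is a.s. bounded and continuous. If $\alpha>h_c$, put $\bar p=d/(\alpha-h_c)$. Then $\bar p>p$ and*

$$\frac{\ln\Lambda(\xi)}{\ln\xi}\longrightarrow-\bar p\quad\text{a.s.}$$

*Moreover, $\xi^{\bar p}(\ln\xi)^{3\bar p/(2p_c)}\Lambda(\xi)$ and its reciprocal are both bounded in probability.*

The exponent $\bar p$ is what the rule of [2] gives if $\zeta_r$ is replaced beyond $p_c$ by its tangent $d+rh_c$, in line with [12]. The logarithmic factors cannot be obtained from that rule.

## 3. The case of ensemble averages

Constants in $\lesssim$ never depend on $n$, $t$ or $x$. Put $\lambda(r)=E|a|^r$. Then $\lambda<1$ on $(0,p)$, $\lambda(p)=1$, and $\lambda>1$ on $(p,\infty)$. Fix $q\in(p,2p)$ so close to $p$ that

$$\lambda(q)<\sqrt2,\qquad \|m\|_{\max(q,1)}<1 .$$

This is possible because $\|m\|_p=2^{-\alpha}$ and $E|m|<1$.

### 3.1. The nonlocal terms

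The key fact is that, averaged over position, a cascade has a lighter tail outside its own cube than inside. Write $|x|_Q=\operatorname{dist}(x,Q)$ and

$$\overline W(x)=\sum_v|A_v|(1+|T_vx|)^{-s},\qquad \Gamma=\sum_v2^{-s|v|}|A_v|=\sum_v2^{-d|v|}|M_v|.$$

Then $|W_n|\lesssim\overline W$. Minkowski's inequality gives $\Gamma\in L^{\max(q,1)}$.

**Lemma 1.**

*(a) $\overline W(x)\le\Gamma\,|x|_Q^{-s}$.*

*(b) $E\overline W(x)^r\lesssim(1+|x|)^{-sr}$ for $0<r<p$.*

*(c) $E\overline W(x)^q$ is integrable over every bounded subset of $\mathbb R^d\setminus Q$.*

*Proof.* Part (a) follows from $|T_vx|\ge2^{|v|}|x|_Q$. It gives (b) and (c) in the region $|x|_Q\ge1$.

Let $|x|_Q<1$, and call $v$ *near* if $|T_vx|_Q<1$. Ancestors of near words are near, and each generation has at most $3^d$ near words. Let $\mathcal N(x)$ consist of the root and the children of near words.

Every word is either near or lies in the subtree of a non-near $v\in\mathcal N(x)$. By (a), that subtree contributes at most $|A_v|\Gamma^v$ to $\overline W(x)$. A near word contributes at most $|A_v|\le|A_v|\Gamma^v$. Hence

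$$\overline W(x)\le\sum_{v\in\mathcal N(x)}|A_v|\Gamma^v,\qquad E(|A_v|\Gamma^v)^r=\lambda(r)^{|v|}E\Gamma^r .$$

The set $\mathcal N(x)$ is deterministic and has at most $6^d$ words per generation. Minkowski's inequality for $r\ge1$, or subadditivity for $r<1$, gives (b).

If $|x|_Q>0$, near words satisfy $|v|<\log_2(1/|x|_Q)$. The same estimate then gives

$$E\overline W(x)^q\lesssim\lambda(q)^{\log_2(1/|x|_Q)}\le|x|_Q^{-1/2},$$

which is locally integrable outside $Q$. ∎

For $x\in Q_i$,

$$W_n(x)-U_n(x)=\psi(x)+\sum_{j\ne i}a_jW^j_{n-1}(T_jx),$$

and each $T_jx$ in this sum lies outside $Q$. So Lemma 1 gives

$$E\int_Q|U_n|^r\lesssim1\quad(r<p),\qquad E\int_Q|W_n-U_n|^q\lesssim1.\tag{1}$$

Fix $\epsilon\in(0,1)$ and let $f(y)=\min\{1,(|y|-1)_+/\epsilon\}$, so that

$$\mathbf 1_{|y|>1+\epsilon}\le f(y)\le\mathbf 1_{|y|>1}.\tag{2}$$

Constants may now depend on $\epsilon$.

**Lemma 2.** *There is $\delta\in(0,\min(p,q-p))$ with the following property. If $X$ has finite moments of all orders $r<p$ and $E|B|^q<\infty$, then*

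$$e^{pt}E\big|f(e^{-t}(X+B))-f(e^{-t}X)\big|\lesssim e^{-\delta|t|}\qquad(t\in\mathbb R).$$

*The constant depends on $X$ and $B$ only through bounds on these moments. No independence is needed.*

*Proof.* For $t\le0$ the left side is at most $e^{pt}$. For $t>0$, choose $\eta\in(0,p)$ with $q(1-\eta)>p$. On the event $|B|\le e^{(1-\eta)t}/2$, the difference is at most $\epsilon^{-1}e^{-\eta t}\mathbf 1_{|X|>e^t/2}$. Markov's inequality, with exponent $p-\eta/2$ for $X$ and $q$ for $B$, bounds the left side by a constant times $e^{-\eta t/2}+e^{-(q(1-\eta)-p)t}$. ∎

### 3.2. The associated random walk

Put $S_v=\ln|A_v|$ and

$$Y_n(t)=e^{pt}\int_Qf(e^{-t}W_n)\,dx,\qquad \chi_n(t)=e^{pt}\int_Q\big[f(e^{-t}W_n)-f(e^{-t}U_n)\big]dx .$$

Let $\Delta_n(t)$ be defined like $\chi_n(t)$, with the absolute value of the integrand. Apply Lemma 2 and (1) at a uniform random point of $Q$, and note that $\Delta_n(t)\le e^{pt}$. With $r_0=1+\delta/p<2$, this gives

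$$E\Delta_n(t)\lesssim e^{-\delta|t|},\qquad E\Delta_n(t)^{r_0}\lesssim1.\tag{3}$$

A change of variables gives $Y_n(t)=\chi_n(t)+\sum_{|i|=1}L_iY^i_{n-1}(t-S_i)$. Iterating, for finite $k\le n+1$,

$$Y_n(t)=\sum_{|v|<k}L_v\,\chi^v_{n-|v|}(t-S_v)+\sum_{|v|=k}L_v\,Y^v_{n-k}(t-S_v).\tag{4}$$

Let $(\Sigma_j)$ be the random walk with step law $E[|a|^p;\ln|a|\in\cdot\,]$. Its steps have mean $\rho=C\ln2$ and standard deviation $\sigma\ln2$. Moreover,

$$E\sum_{|v|=j}L_vF(S_v)=EF(\Sigma_j),\qquad Ee^{z\Sigma_j}=\lambda(p+z)^j .$$

Put $H_n=EY_n$ and $g_n=E\chi_n$. Since $f(y)\le|y|^{p/2}$, we have $H(t)\lesssim e^{pt/2}$. Therefore

$$EH(t-\Sigma_k)\lesssim e^{pt/2}\lambda(p/2)^k\longrightarrow0\qquad(k\to\infty).\tag{5}$$

Taking expectations in (4) now gives, for all $n\le\infty$,

$$H_n(t)=\sum_{j=0}^nE\,g_{n-j}(t-\Sigma_j),\qquad |g_n(t)|\lesssim e^{-\delta|t|}.\tag{6}$$

The renewal measure of $(\Sigma_j)$ is uniformly bounded on unit intervals, so $H_n(t)\lesssim1$.

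Let $\kappa=\int_0^\infty f(y)y^{-p-1}dy$, so that $\int e^{pt}f(e^{-t}y)\,dt=\kappa|y|^p$. At each $x$, the integrand of $\chi(t)$ has a sign independent of $t$. Thus (3) shows that the integral defining $K$ converges absolutely, and

$$\frac1\rho\int g=p\kappa K=:K_\epsilon,\qquad (1+\epsilon)^{-p}\le p\kappa\le1 .$$

The function $g$ is continuous and decays exponentially, so it is directly Riemann integrable. For nonarithmetic $\alpha$, the renewal theorem on the whole line [14, Ch. XI] gives

$$H(t)\to K_\epsilon\qquad(t\to\infty).\tag{7}$$

By (2), letting $\epsilon\to0$ gives $\xi^pE\Lambda(\xi)\to K$. The same passage to sharp tails applies to every limit below, so we work with $f$ throughout.

If the span is $\ell>0$, then $H(t+k\ell)\to(\ell/\rho)\sum_jg(t+j\ell)$ as $k\to\infty$. The average of this limit over a period is $K_\epsilon$. In both cases, $K\ge0$.

### 3.3. Positivity of the prefactor

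Both steps below compare the process with a copy in which one multiplier has been resampled. Let $a'$ be an independent copy of $a$.

*Step 1: $W$ does not vanish almost everywhere (a.e.) on $Q$ with probability one.* Suppose that $W(x)=0$ a.s. at some $x$. Resampling $a_i$ in the identity $W(x)=\psi(x)+\sum_ia_iW^i(T_ix)$ gives $(a_i-a')W^i(T_ix)=0$ a.s. By independence, $W(T_ix)=0$ a.s. for every $i$, and hence $\psi(x)=0$.

If this held for a.e. $x\in Q$, it would hold by induction for a.e. $x$ in $\bigcup_{|v|=k}T_vQ=[1-2^k,2^k)^d$, for every $k$. Then $\psi\equiv0$, which is false.

*Step 2: $\mathcal M_r:=E\int_Q|W|^r$ is infinite for every $r>p$.* For $x\in Q_v$ with $|v|=k+1$, resample $a_v$ and call the result $W'(x)$. It has the law of $W(x)$, and

$$W(x)-W'(x)=A_{v^-}(a_v-a')W^v(T_vx),$$

where $v^-$ is the parent of $v$. Taking $r$th moments and integrating over $Q$ gives

$$\lambda(r)^k\,E|a-a'|^r\,\mathcal M_r\le2^{r+1}\mathcal M_r\qquad\text{for all }k .$$

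Since $\lambda(r)>1$ and $\mathcal M_r>0$, we must have $\mathcal M_r=\infty$.

*Conclusion.* The transform $\widehat H(z)=\int e^{zt}H(t)\,dt$ converges for $-p<\operatorname{Re}z<0$. There,

$$\widehat H(z)\,\big(1-\lambda(p+z)\big)=\widehat g(z).$$

The right side is holomorphic near $0$, and $1-\lambda(p+z)$ has a simple zero at $0$. If $K=0$, then $\widehat g(0)=0$, so $\widehat H$ continues holomorphically through $0$.

By Landau's theorem, a finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point [15, Ch. II, §5]. So $\widehat H(z)<\infty$ for some $z>0$. But $\widehat H(z)$ is a positive multiple of $\mathcal M_{p+z}$, contradicting Step 2. Hence $K>0$.

In the arithmetic case, $H$ therefore has a positive limit along some arithmetic progression. Since $e^{-pt}H(t)$ is nonincreasing, $\liminf_{t\to\infty}H(t)>0$.

### 3.4. A finite number of octaves

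Let $\alpha$ be nonarithmetic. As $k\to\infty$, $W_k\to W$ and $U_k\to U$ in measure, so $g_k\to g$ locally uniformly. With the bound in (6), this gives

$$\sup_ye^{\delta|y|/2}|g_k(y)-g(y)|\to0 .$$

Splitting the sums in (6) at $j=k/2$ yields

$$|H_k(y)-H(y)|\lesssim o(1)+e^{\delta y}\lambda(p-\delta)^{k/2},\tag{8}$$

where $o(1)\to0$ as $k\to\infty$, uniformly in $y$.

Let $\tau=\min\{j:\Sigma_j\ge t-t^{1/4}\}$. The terms $j<\tau$ in (6) contribute $O(e^{-\delta t^{1/4}/2})$. By the strong Markov property,

$$H_n(t)=E\big[H_{n-\tau}(t-\Sigma_\tau);\ \tau\le n\big]+o(1)\qquad(t\to\infty),$$

uniformly in $n$.

The overshoot at time $\tau$ is tight, and $\tau$ is asymptotically normal with mean $t/\rho$ and variance $(\sigma\ln2)^2t/\rho^3$ [16, Ch. 3]. Thus $t-\Sigma_\tau\in[t^{1/4}/2,t^{1/4}]$ with probability tending to one, and

$$\sup_nP(n-t^{1/3}<\tau\le n)\to0 .$$

By (7), (8) and the boundedness of the $H_k$, we get $H_n(t)=K_\epsilon P(\tau\le n)+o(1)$. Hence, uniformly in $n\ge1$,

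$$H_n(t)=K_\epsilon\,\Phi\!\left(\frac{n\rho-t}{\sigma\sqrt n\,\ln2}\right)+o(1).\tag{9}$$

Here we have replaced $\sqrt{t/\rho}$ by $\sqrt n$ in the denominator. Their ratio tends to one when $|n\rho-t|\le t^{2/3}$, and otherwise both arguments of $\Phi$ diverge with the same sign.

### 3.5. From the local to the global process

By homogeneity, take $x=0$. The Poisson points in $Q$ contribute $X_1+\dots+X_\nu$ to $D^\alpha u_n(0)$. Here $\nu$ is Poisson with mean $c$, and the $X_j$ are independent copies of $W_n$ evaluated at a uniform point of $Q$.

The contribution $R$ of the other points satisfies $E|R|^q\lesssim1$. For the points with $|x_j|_Q\le1$ this follows from Lemma 1(c). For the rest, use Lemma 1(a) and apply Minkowski's inequality in $L^{\max(q,1)}$ conditionally on the points. The resulting sum $\sum|x_j|_Q^{-s}$ has all moments, because $s>d$.

Let $X'$ be the $X_j$ of largest modulus and $X''$ the second largest modulus, each taken as $0$ if absent. For every $r<p$,

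$$P(X''>y\mid\nu)\lesssim\nu^2y^{-2r}.$$

Since $q<2p$, it follows that $E(\nu X'')^q\lesssim1$. So Lemma 2 applies with $X=X'$ and $B=D^\alpha u_n(0)-X'$. Also,

$$0\le\sum_jf(e^{-t}X_j)-f(e^{-t}X')\le\nu\mathbf 1_{X''>e^t}.$$

Therefore, uniformly in $n\le\infty$,

$$e^{pt}Ef(e^{-t}D^\alpha u_n(0))=cH_n(t)+O(e^{-\delta t}).$$

Together with (2), (7), (9) and Section 3.3, this proves Theorems 1 and 2. ∎

## 4. Analysis of a single realization

Let $\mathcal F_k$ be generated by the multipliers of generations up to $k$. Put $\widetilde Y=Y-H$ and

$$\theta(r)=E\sum_{|i|=1}L_i^r,\qquad\text{so that}\qquad\theta(1)=1,\quad\theta'(1)=(pC-d)\ln2 .$$

We use the von Bahr–Esseen inequality [17]: $E|\sum X_j|^r\le2\sum E|X_j|^r$ for independent centered variables and $1\le r\le2$.

**Lemma 3.** *There is $k_0$ such that, uniformly in $1\le r\le r_0$ and $t\ge0$,*

$$\|\widetilde Y(t)\|_r\lesssim\sum_{0\le j\le k_0(1+t)}\theta(r)^{j/r}.$$

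*For $t\le0$ one has $|\widetilde Y(t)|\le1$.*

*Proof.* The last claim follows from $|\widetilde Y(t)|\le e^{pt}$. The variable

$$\omega(t)=\chi(t)+\sum_{|i|=1}L_iH(t-S_i)-H(t)$$

is centered, and it is bounded in $L^{r_0}$ by (3). As in (4),

$$\widetilde Y(t)=\sum_{|v|<k}L_v\,\omega^v(t-S_v)+R_k,\qquad R_k=\sum_{|v|=k}L_v\widetilde Y^v(t-S_v).$$

Given $\mathcal F_j$, the terms of generation $j$ are independent and centered. Their sum therefore has $L^r$ norm $\lesssim\theta(r)^{j/r}$.

Next, $|R_k|\le e^{pt}$, and (5) gives $E|R_k|\lesssim e^{pt/2}\lambda(p/2)^k$. Hence $E|R_k|^r\lesssim e^{3pt/2}\lambda(p/2)^k$. This is bounded for $k=\lceil k_0(1+t)\rceil$ if $k_0$ is large. ∎

### 4.1. Below the transition

Let $pC<d$. This is the Kahane–Peyrière condition [18]. Since the weights are nonzero, it gives $Z>0$ a.s.

Choose $r\in(1,r_0]$ with $\theta(r)<1$. By Lemma 3, $\|\widetilde Y(t)\|_r\lesssim1$. Take $k=\lfloor\sqrt t\rfloor$ in (4):

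$$Y(t)=\sum_{|v|<k}L_v\chi^v(t-S_v)+\sum_{|v|=k}L_v\widetilde Y^v(t-S_v)+\sum_{|v|=k}L_vH(t-S_v).\tag{10}$$

We have three estimates:

- The first sum has $L^1$ norm $\lesssim e^{-\delta t}\lambda(p+\delta)^k$.
- The second sum has $r$th absolute moment $\lesssim\theta(r)^k$.
- In the third sum, the words with $S_v>t/2$ have expected total weight at most $e^{-\delta t/2}\lambda(p+\delta)^k$.

All three bounds are summable over $t\in\eta\mathbb N$, for any $\eta>0$. By Borel–Cantelli and (7), $Y(t)\to K_\epsilon Z$ a.s. along each such progression. Since $e^{-pt}Y(t)$ is monotone, letting $\eta\to0$ gives convergence along all real $t$.

For a fixed word $v$,

$$\Big|e^{pt}\int_{Q_v}f(e^{-t}W)\,dx-L_vY^v(t-S_v)\Big|\le\sum_{|v'|<|v|}L_{v'}\Delta^{v'}(t-S_{v'}).$$

The right side has mean $O(e^{-\delta t})$. The same Borel–Cantelli and monotonicity argument, followed by (2), gives

$$\xi^p\,|\{x\in Q_v:|W|>\xi\}|\to KL_vZ^v\quad\text{a.s., for all }v.$$

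The numbers $L_vZ^v$ are the masses defining $\mu$. This proves Theorem 3(i). ∎

### 4.2. Facts about branching random walks

From now on $pC\ge d$. Put

$$\gamma=(\alpha-h_c)\ln2,\qquad V_v=p_c(\gamma|v|-S_v),\qquad \ell_n=\tfrac32\ln(n+1).$$

The definition of $p_c$ gives

$$E\sum_{|i|=1}e^{-V_i}=1,\qquad E\sum_{|i|=1}V_ie^{-V_i}=0 .$$

So $V$ is a branching random walk in the boundary case. The nonnegative martingale $\sum_{|v|=n}e^{-V_v}$ is a.s. bounded, and hence $\inf_vV_v>-\infty$.

Let $(\Theta_j)$ be the centered walk with step law $E\sum_{|i|=1}e^{-V_i}\mathbf 1_{V_i\in\cdot}$, and let $\sigma_V^2$ be its step variance. Expected sums over a generation with weights $e^{-V_v}$ are expectations for this walk.

We use three published results. Their integrability hypotheses hold because $e^{-V_i}$ has all moments. None requires a non-lattice assumption.

**(F1)** [19, Theorems B and 1.1] The sum $\sum_{|v|=n}V_ve^{-V_v}$ converges a.s. to a limit $Z'>0$, and
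$$\sqrt n\sum_{|v|=n}e^{-V_v}\to\Big(\frac2{\pi\sigma_V^2}\Big)^{1/2}Z'\quad\text{in probability.}$$

**(F2)** [20, Theorem 1.1] The sequence $\min_{|v|=n}V_v-\ell_n$ is tight.

**(F3)** [20, Lemma 3.1] Let $\varphi_n(j)=0$ or $\varphi_n(j)=\ell_n-\ell_{n-j}$. For $y,z,h>0$,
$$P\big(\Theta_j\ge\varphi_n(j)-y\ \ \forall j\le n,\ \ \Theta_n-\varphi_n(n)+y\in[z-h,z]\big)\lesssim\frac{(1+y)(1+h)(1+z)}{n^{3/2}} .$$

### 4.3. At the transition

Let $pC=d$. Then $L_v=e^{-V_v}$, $\gamma=\rho$ and $\sigma_V=p\sigma\ln2$. Use (10) with $k=\lfloor t/\rho-t^{3/4}\rfloor$.

For $j<k$, Chernoff's inequality shows that $\Sigma_j\le t-\rho t^{3/4}/2$ except with probability at most $e^{-\eta\sqrt t}$, for some $\eta>0$. By (3), the first sum in (10) has $L^1$ norm $o(t^{-1/2})$.

Call a word of generation $k$ *good* if $t^{2/5}\le V_v\le t^{3/4}$. The words with $V_v>t^{3/4}$ have expected weight $o(t^{-1/2})$, again by Chernoff's inequality. By (F3) with $\varphi_k=0$,

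$$E\Big[\sum_{|v|=k}L_v\mathbf 1_{V_v<t^{2/5}};\ \inf V\ge-y\Big]=O_y(t^{4/5-3/2}).$$

So the words that are not good have total weight $o(t^{-1/2})$ in probability. Since $H$ is bounded, conditioning on $\mathcal F_k$ shows that their contribution to $Y(t)$ is also $o(t^{-1/2})$ in probability.

For good words, $t-S_v=t-\rho k+V_v/p\asymp t^{3/4}$. Take $r=1+t^{-3/8}$. Since $\theta'(1)=0$, we have $\ln\theta(r)=O(t^{-3/4})$. Lemma 3 therefore bounds the conditional $L^r$ norm of $\widetilde Y^v(t-S_v)$ by $O(t^{3/4})$. Consequently,

$$E\Big|\sum_{\rm good}L_v\widetilde Y^v(t-S_v)\Big|^r\lesssim t^{3/2}\,E\sum_{\rm good}L_v^r\le t^{3/2}\exp(-t^{1/40}).$$

The remaining term is $\sum_{\rm good}L_vH(t-S_v)=(K_\epsilon+o(1))\sum_{\rm good}L_v$, by (7). Now (F1) gives

$$\sqrt{t/\rho}\;Y(t)\to K_\epsilon\sqrt{2/\pi}\,Z'/\sigma_V\quad\text{in probability.}$$

This proves Theorem 3(ii). ∎

### 4.4. Above the transition: upper bounds

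Let $pC>d$. Since $\sum_{|v|=n}(1+|T_vx|)^{-s}\lesssim1$, generation $n$ of $\overline W$ is uniformly

$$\lesssim\max_{|v|=n}|A_v|\le e^{\gamma n}e^{-\inf V/p_c}.$$

If $\alpha<h_c$, then $\gamma<0$ and the series for $W$ converges uniformly. This proves the first assertion of (iii).

Now let $\alpha>h_c$, so that $\bar p\gamma=d\ln2$. Strict concavity gives $\alpha p=\zeta_p<d+ph_c$, that is, $p<\bar p$. Concavity also gives

$$0<\zeta_1\le\zeta_p+(1-p)\zeta_p'=pC+\alpha-C .$$

Hence $p>pC/(\alpha+pC)>d/s$. For any $r>d/s$,

$$\int\Big(\sum_{|v|=n}|A_v|(1+|T_vx|)^{-s}\Big)^rdx\lesssim2^{-dn}\sum_{|v|=n}|A_v|^r.\tag{11}$$

This follows from Hölder's inequality if $r\ge1$ and from subadditivity if $r<1$.

For $p<r<\bar p$, the right side of (11) is at most $e^{-(\bar p-r)\gamma n}\big(\sum_{|v|=n}e^{-V_v}\big)^{r/p_c}$. So $W\in L^r(Q)$ a.s., and

$$\limsup_{\xi\to\infty}\frac{\ln\Lambda(\xi)}{\ln\xi}\le-\bar p\quad\text{a.s.}\tag{12}$$

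For the logarithmic factor, put $b_n=\gamma n-\ell_n/p_c$ and $N(\xi)=\max\{n:b_n\le\ln\xi\}$. Then

$$2^{-dN(\xi)}\asymp\xi^{-\bar p}(\ln\xi)^{-3\bar p/(2p_c)}.\tag{13}$$

By (F2), $\max_{|v|=n}S_v-b_n$ is tight. We need two consequences. The second is known (see [21]); we include its proof to cover lattice multipliers.

**Lemma 4.** *For $r>p_c$, the following sequences are bounded in probability:*

$$e^{-b_n}\sum_{j\le n}\max_{|v|=j}|A_v|,\qquad e^{-rb_n}\sum_{|v|=n}|A_v|^r .$$

*Proof.* By (F2), choose $z_0$ such that $P(\min_{|v|=l}V_v\le\ell_l+z_0)\ge1/2$ for all $l$. Let $G$ be the event that $V_v\ge\ell_n-\ell_{n-|v|}-y$ for all $|v|\le n$.

On $G^c$, take a violating word in the first generation that contains one. With conditional probability at least $1/2$, it has a descendant in generation $n$ below $\ell_n-y+z_0$. Thus

$$P(G^c)\le2P\big(\min_{|v|=n}V_v<\ell_n-y+z_0\big),$$

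which is small uniformly in $n$ when $y$ is large.

On $G$ we have $S_v\le b_n-b_{n-|v|}+y/p_c$. Since $\sum_le^{-b_l}<\infty$, this proves the first assertion.

For the second, put $\beta=r/p_c>1$. The expectation on $G$ is at most

$$e^{\ell_n}E\big[e^{-(\beta-1)(\Theta_n-\ell_n)};\ \Theta_j\ge\ell_n-\ell_{n-j}-y\ \ \forall j\le n\big].$$

By (F3), this is at most a constant depending on $y$ times $\sum_{z\ge1}(1+z)e^{-(\beta-1)z}<\infty$. ∎

Take $n=N(\xi)-J$ and write

$$W=W_{n-1}+R,\qquad R(x)=\sum_{|v|=n}A_vW^v(T_vx).$$

By Lemma 4, we can fix $J$ so that $\|W_{n-1}\|_\infty\le\xi/2$ with probability as close to one as desired, for all large $\xi$.

Choose $r\in(p_c,p)$ with $r>d/s$. Use Lemma 1(b), together with Minkowski's inequality and (11) if $r\ge1$, or with subadditivity if $r<1$. This gives

$$E\Big[\int|R|^r\,dx\ \Big|\ \mathcal F_n\Big]\lesssim2^{-dn}\sum_{|v|=n}|A_v|^r .$$

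By Markov's inequality and Lemma 4, $2^{dn}|\{|R|>\xi/2\}|$ is bounded in probability. Hence so is $2^{dN(\xi)}\Lambda(\xi)$.

### 4.5. Above the transition: lower bounds

Let $o$ be the word with $Q_o=[1/4,1/2)^d$, and put $\Lambda_o(\xi)=|\{x\in Q_o:|W|>\xi\}|$. We first show that, for some $\eta>0$ and all large $\xi$,

$$P\big(\Lambda_o(\xi)\ge\eta\,2^{-dN(\xi)}\big)\ge\eta.\tag{14}$$

By Step 1 of Section 3.3, there is $\eta_1>0$ such that, with probability at least $\eta_1$, the inequality $|(a-a')W|>\eta_1$ holds on a subset of $Q$ of measure at least $\eta_1$. Here $a$, $a'$ and $W$ are independent.

Apply (F2) to the subtree of $o$. For a large fixed $J$ and $n=N(\xi)+J$, with probability at least $1/2$ some descendant $v$ of $o$ in generation $n$ has $|A_v|\ge2\xi/\eta_1$. Choose such a $v$ in an $\mathcal F_n$-measurable way, and resample the multiplier of its first child $v'$. The new field $W'$ has the law of $W$, and

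$$W(x)-W'(x)=A_v(a_{v'}-a')W^{v'}(T_{v'}x).$$

With probability at least $\eta_1/2$, this difference exceeds $2\xi$ in modulus on a subset of $Q_o$ of measure at least $\eta_12^{-d(n+1)}$. One of $|W|$ and $|W'|$ then exceeds $\xi$ on at least half of that subset. This proves (14).

We now raise the probability by using independent subtrees. Let $|v|=k$ and $x\in Q_{vo}$. Every word $v'$ outside the subtree of $v$ satisfies

$$(1+|T_{v'}x|)^{-s}\lesssim2^{sk}2^{-s|v'|}.$$

This is trivial for $|v'|\le k$. For $|v'|>k$ it holds because $|x-x_{v'}|\ge2^{-k}/4$. Therefore

$$|W(x)-A_vW^v(T_vx)|\le c_12^{sk}\,\Gamma$$

with a deterministic constant $c_1$. Whenever $c_12^{sk}\Gamma\le\xi$, it follows that

$$\Lambda(\xi)\ge2^{-dk}\max_{|v|=k}\Lambda_o^v(2\xi/|A_v|).\tag{15}$$

The terms in the maximum are independent given $\mathcal F_k$.

First fix $k$. The differences $N(2\xi/|A_v|)-N(\xi)$ are bounded in probability. By (14), the probability that all $2^{dk}$ trials fail is at most $(1-\eta)^{2^{dk}}+o(1)$. Since $k$ is arbitrary, the reciprocal of $2^{dN(\xi)}\Lambda(\xi)$ is bounded in probability. With (13) and Section 4.4, this proves the last assertion of (iii).

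Finally, take $\xi=e^t$ with $t\in\mathbb N$, and $k=\lfloor\sqrt t\rfloor$. Put $c_2=1+|E\ln|a||$. By the law of large numbers and Fubini's theorem, a.s. for all large $k$, at least half the words of generation $k$ satisfy $|A_v|\ge e^{-c_2k}$.

Apply (14) in their subtrees at the level $2\xi e^{c_2k}$. The conditional probability that all these trials fail is at most $(1-\eta)^{2^{dk-1}}$, which is summable in $t$. The condition for (15) holds a.s. for large $t$. Borel–Cantelli therefore gives

$$\Lambda(e^t)\ge e^{-\bar pt-O(\sqrt t)}\quad\text{a.s.}$$

Monotonicity of $\Lambda$ and (12) complete the proof of Theorem 3. ∎

## 5. Conclusion

For rmp's, the exponent predicted in [2] is correct for ensemble averages throughout the admissible range of $\alpha$. Theorem 2 gives the observability criterion a precise meaning. The power law extends to $\xi\approx2^{nC}$ and ends over a window whose width is of order $\sigma\sqrt n$ octaves. The empirical condition $nC\ge10$ thus asks for about three decades of amplitude.

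The multifractality parameter also decides whether one realization displays the ensemble tail. The "optimal rmp" of [2] has $p_\star C\approx0.86$ and falls under Theorem 3(i). The lognormal law used there, $\zeta_r=11r/30-r^2/90$ with $d=1$, has $p_c=\sqrt{90}$ and $h_c\approx0.156$. At $\alpha=0.2$ its ensemble exponent is $15$, while a single realization has exponent about $22.6$. For $0<\alpha<h_c$, almost every realization has a bounded fractional derivative, although the ensemble tail is a power law.

Several questions are not settled here. We have not treated the borderline $\alpha=h_c$, or found the limiting fluctuations of $\Lambda$ above the transition. The proofs use the independence of the multipliers, so they do not address Navier–Stokes turbulence or the question of genericity in Besov spaces raised in [2].
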